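# On the Remainder in the Mean Square Formula for the Gauss Circle Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

The mean square of the error term in the Gauss circle problem is a constant multiple of $X^{3/2}$, up to a remainder $Q(X)$. Earlier estimates for $Q(X)$ stop just above $X\log X$, which is the size of the relevant shifted convolution sums when their oscillation is ignored. We pass this barrier and prove that $Q(X)\ll X(\log X)^{3/4}(\log\log X)^{5/4}$.

The main ingredient is a bound of Vinogradov type for sums of $r(n)r(n+h)$ against phases of arbitrarily large polynomial size. It rests on a bilinear decomposition over the modular group and on a mean value theorem for points with no arithmetic structure.

We also show that $Q(X)$ is not $O(X)$, and that the Lau–Tsang conjecture on the corresponding remainder in the Dirichlet divisor problem is false.

## 1. Introduction

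### 1.1 The Gauss Circle Problem in Mean Square

Let $r(n)$ be the number of representations of $n$ as a sum of two squares, and let
$$P(x)=\sum_{0\le n\le x}r(n)-\pi x .$$
The order of $P(x)$ is unknown, but its mean square is well understood. Cramér [Cr] proved that
$$\int_0^XP(x)^2\,dx=c_0X^{3/2}+Q(X),\qquad c_0=\frac1{3\pi^2}\sum_{n\ge1}\frac{r(n)^2}{n^{3/2}},$$
with $Q(X)\ll_\epsilon X^{5/4+\epsilon}$. This leaves a second question.

> How large can the remainder $Q(X)$ be?

Landau reduced Cramér's bound to $X^{1+\epsilon}$, and Walfisz reduced it to $X\log^3X$ (see the survey [IKKN]). Kátai [Ka] obtained $X\log^2X$, and Preissmann [Pr] later deduced the same bound from Hilbert's inequality. Nowak [No] obtained $X(\log X)^{3/2}\log\log X$. The best bound known to us is that of Lau and Tsang [LT2],
$$Q(X)\ll X\log X\log\log X .$$
In the other direction, a smoothed mean square has a secondary term of order $X$, by work of Ivić sharpened in [HKLW]. So only the logarithms are in question.

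There is a reason that progress halted here. Roughly speaking, $Q(X)/X$ is a multiple of
$$\sum_{h\ge1}\frac1h\sum_{n\le X}\frac{r(n)r(n+h)}{n}\sin\big(2\pi\sqrt X(\sqrt{n+h}-\sqrt n)\big).$$
If we take absolute values, the single shift $h=1$ contributes a multiple of $\log X$. To obtain $o(\log X)$, we must find cancellation for $n$ near $X^\epsilon$, for every $\epsilon>0$. There the phase is an arbitrarily large power of $n$, far beyond the range of the spectral theory of shifted convolution sums [Ch, HKLW].

The Dirichlet divisor problem has a parallel history [Zh]. Let $\Delta(x)=\sum_{n\le x}d(n)-x(\log x+2\gamma-1)$ and
$$F(X)=\int_1^X\Delta(x)^2\,dx-\frac{\zeta(3/2)^4}{6\pi^2\zeta(3)}X^{3/2}.$$
Lau and Tsang [LT1] found the average behavior of $F$, and conjectured that for a certain constant $c'$,
$$F(X)=-\frac1{4\pi^2}X\log^2X+c'X\log X+O(X).\tag{1.1}$$
Tsang [Ts] proved that (1.1) holds in mean.

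### 1.2 Outline and Statements of Main Results

Our primary result is the following.

**Theorem 1.1.** *For $X\ge16$, we have $Q(X)\ll X(\log X)^{3/4}(\log\log X)^{5/4}$.*

It follows from an estimate for oscillating shifted convolution sums.

**Theorem 1.2.** *There is an absolute constant $c>0$ with the following property. Let $G$ be a $C^2$ function supported in $[1,4]$ with $|G|,|G'|,|G''|\le1$. Let $1\le h\le N$ and $t>\sqrt N$, and put $L=\log N$ and $\tau=\log(t/\sqrt N)$. Then*
$$\sum_nr(n)r(n+h)\,G\Big(\frac nN\Big)e\big(t(\sqrt{n+h}-\sqrt n)\big)\ll h^2N\exp\Big(-c\min\Big(\tau,\frac{L^4}{\tau^3}\Big)\Big).$$

For fixed $h$ and $A$, this saves a power of $N$ throughout $N\le t\le N^A$. It remains nontrivial when $\log N$ is only slightly larger than $(\log t)^{3/4}$.

We complement these bounds with an $\Omega$-result. Its proof is a short application of Hardy's method [Ha], but we have not found it recorded.

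**Theorem 1.3.** *We have $Q(X)=\Omega(X\log\log X)$. For any real $A$ and $B$,*
$$F(X)-AX\log^2X-BX\log X=\Omega\big(X(\log\log X)^3\big).$$
*In particular, the conjecture (1.1) is false.*

Section 2 collects background. Section 3 proves a mean value theorem, Section 4 uses it to prove Theorem 1.2, and Section 5 proves Theorems 1.1 and 1.3.

### Overview of Methodology

The product $r(n)r(n+h)$ counts integer matrices of determinant $h$. A Farey dissection factors each matrix into two of comparable size, which turns our sum into a bilinear form. Factorizations of this kind are used in [BK, BD].

The two factors determine two points of the upper half plane. The addition theorem for Legendre polynomials expands the phase diagonally in functions of these points. We then apply Hölder's inequality in both variables, as Vinogradov [Vi] and Korobov [Ko] did, followed by the double large sieve.

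Our points do not lie on a lattice, so Vinogradov's mean value theorem does not apply. Decoupling treats such points [BDG, GZ], but we need explicit dependence on the degree. We therefore prove a weaker mean value theorem with explicit constants. The iteration is a real-variable form of the classical one (see [ACK]), with a dichotomy in the style of Bourgain and Guth [BG].

## 2. Background

### 2.1 Notation Reference

We write $e(x)=e^{2\pi ix}$, $x_+=\max(x,0)$, $\hat\kappa(y)=\int\kappa(s)e(-sy)\,ds$ and $\sigma_{-1}(h)=\sum_{g\mid h}1/g$. The norm $\|\gamma\|$ of a matrix is the Euclidean norm of its entries. The symbols $\mathbb P$ and $\mathbb E$ denote probability and expectation.

The letter $c$, when it is not a matrix entry, denotes a positive absolute constant that may change from line to line. An equality $A=Y^{O(1)}B$ between positive quantities bounds $A/B$ from above and below.

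### 2.2 Useful Tools

**Summation formulae.** Put $\Pi(t)=t^{-1/2}P(t^2)$ and $\Pi_\Delta(t)=t^{-1/2}\Delta(t^2)$. The Bessel series of Hardy and Voronoi for $P$ and $\Delta$ converge boundedly on compact subsets of $(0,\infty)$ [HL, Iv], so they may be integrated term by term. Let $\kappa$ be even, Lipschitz and supported in $[-1,1]$, with $\hat\kappa(y)=O_\kappa(y^{-2})$. The standard Bessel asymptotics give, for $t\ge2$,
$$\int\Pi(t+s)\kappa(s)\,ds=\frac1\pi\sum_{n\ge1}\frac{r(n)}{n^{3/4}}\hat\kappa(\sqrt n)\cos\Big(2\pi t\sqrt n-\frac{3\pi}4\Big)+O\Big(\frac{\|\kappa\|_1}t\Big),\tag{2.1}$$
$$\int\Pi_\Delta(t+s)\kappa(s)\,ds=\frac1{\pi\sqrt2}\sum_{n\ge1}\frac{d(n)}{n^{3/4}}\hat\kappa(2\sqrt n)\cos\Big(4\pi t\sqrt n-\frac\pi4\Big)+O\Big(\frac{\|\kappa\|_1}{\sqrt t}\Big).\tag{2.2}$$
We also use the classical bound $\sum_{n\le X}r(n)^2\ll X\log X$, and the consequence $\int_{T/4}^{4T}\Pi^2\ll T$ of Cramér's theorem.

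**The double large sieve** [BI, Lemma 2.4]. Let $\lambda,\lambda'$ be random vectors in $\mathbb R^K$ taking finitely many values, with $|\lambda_\alpha|\le A_\alpha$ and $|\lambda'_\alpha|\le A'_\alpha$. Let $a,a'$ be random weights of modulus at most $1$, with $(a,\lambda)$ independent of $(a',\lambda')$. Then
$$|\mathbb E\,aa'e(\lambda\cdot\lambda')|^2\le e^{O(K)}\prod_\alpha(1+A_\alpha A'_\alpha)\cdot\mathbb P\Big(|\lambda_\alpha-\tilde\lambda_\alpha|\le\tfrac1{2A'_\alpha}\ \forall\alpha\Big)\,\mathbb P\Big(|\lambda'_\alpha-\tilde\lambda'_\alpha|\le\tfrac1{2A_\alpha}\ \forall\alpha\Big),\tag{2.3}$$
where a tilde denotes an independent copy.

**Polynomials on a square.** Let $\mathcal P$ be a real polynomial of degree at most $D$, and let $B$ be a square of side $s(B)$. Markov's inequality states that $s(B)\sup_B|\nabla\mathcal P|\ll D^2\sup_B|\mathcal P|$. The Remez inequality of Brudnyi and Ganzburg [BrG] states that for measurable $E\subseteq B$,
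$$\sup_B|\mathcal P|\le(8|B|/|E|)^D\sup_E|\mathcal P|.\tag{2.4}$$
On the square $[0,1]\times[1,2]$, each coefficient of $\mathcal P$ is at most $e^{O(D)}\sup|\mathcal P|$.

If $B$ is cut into $\Lambda^2$ equal squares, the zero set of a nonzero $\mathcal P$ meets $O(D\Lambda+D^2)$ of them. Indeed, it contains at most $D$ grid lines, meets every other grid line in at most $D$ points, and has $O(D^2)$ connected components.

The next lemma reduces a Hilbert form to short shifts. A reduction of this kind is also the basis of [LT2].

**Lemma 2.1.** *If $\sum|y_n|<\infty$ and $H$ is a positive integer, then*
$$\sum_{m\ne n}\frac{y_m\overline{y_n}}{m-n}\ll\frac1H\sum_n|y_n|^2+\sum_{1\le h\le H}\frac1h\Big|\sum_ny_{n+h}\overline{y_n}\Big|.$$

*Proof.* The left side is $2\pi i\int_0^1(\alpha-\frac12)|\sum y_ne(n\alpha)|^2\,d\alpha$. By Vaaler's theorem [Va], the function $\alpha-\frac12$ lies between two trigonometric polynomials of degree $H$ whose constant terms are $O(1/H)$ and whose $h$th coefficients are $O(1/|h|)$. Insert these and integrate. ∎

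### 2.3 Counting Matrices

**Lemma 2.2.** *There are $O(\sigma_{-1}(h)X_1X_2)$ integer $2\times2$ matrices of determinant $h\ge1$ whose rows have lengths at most $X_1$ and $X_2$.*

*Proof.* By symmetry, assume $X_1\le X_2$. The first row is $g\mathbf v$, with $\mathbf v$ primitive and $g\mid h$. The second row then lies on a line whose integer points are $|\mathbf v|$ apart, so it has at most $3X_2/|\mathbf v|$ values. Sum over $|\mathbf v|\le X_1/g$ and $g\mid h$. ∎

Let $\mathcal M_h$ be the set of integer matrices $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of determinant $h$ with $a\equiv d$ and $b\equiv c\pmod 2$. Put $n(\gamma)=(\|\gamma\|^2-2h)/4$. Then
$$n(\gamma)=\Big(\frac{a-d}2\Big)^2+\Big(\frac{b+c}2\Big)^2,\qquad n(\gamma)+h=\Big(\frac{a+d}2\Big)^2+\Big(\frac{b-c}2\Big)^2 .$$
Thus $n(\gamma)$ takes the value $n$ exactly $r(n)r(n+h)$ times on $\mathcal M_h$. Lemma 2.2 now gives the trivial bound
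$$\sum_{n\le4N}r(n)r(n+h)\ll\sigma_{-1}(h)N\qquad(h\le N).\tag{2.5}$$

To a real matrix $\gamma$ of positive determinant we attach a point of the upper half plane,
$$z(\gamma)=\frac{b+id}{a+ic}=\frac{ab+cd+i\det\gamma}{a^2+c^2}.$$

**Lemma 2.3.** *Let $A\ge1$ and $0<\delta_1,\delta_2\le1$. There are $O(h^3(\delta_1\delta_2A+A^{4/5}))$ integer matrices of determinant $h$ with $A\le a^2+c^2\le(1+\delta_2)A$ and with $\operatorname{Re}z(\gamma)$ in a given interval of length $\delta_1$.*

*Proof.* First let $h=1$. Left multiplication by a quarter turn preserves $z(\gamma)$, so we may assume $c\ge|a|$. Then $\operatorname{Re}z(\gamma)=d/c+O(1/A)$.

For each $c$, the entry $d$ lies in an interval of length $\delta_1c+O(1)$. The entry $a$ lies in at most two intervals, whose lengths summed over $c$ are $O(\delta_2A+\sqrt A)$. Also $ad\equiv1\pmod c$, and $b$ is determined. By Weil's bound for Kloosterman sums, this congruence has $O_\epsilon(|I||J|/c+c^{1/2+\epsilon})$ solutions in a product $I\times J$ of intervals of length $O(c)$ (see [Sh]). Summing over $c\ll\sqrt A$ proves the case $h=1$.

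In general, write $\gamma=\gamma'\left(\begin{smallmatrix}g&f\\0&h/g\end{smallmatrix}\right)$ with $\gamma'\in \mathrm{SL}(2,\mathbb Z)$, $g\mid h$ and $0\le f<h/g$. There are at most $h^2$ pairs $(g,f)$. For each, $\gamma'$ satisfies the same conditions with $A/g^2$ in place of $A$ and with an interval of length at most $h\delta_1$. ∎

### 2.4 An Expansion of the Phase

For integers $j,m\ge0$, let $\pi_m$ be the probability measure on $(-1,1)$ proportional to $(1-s^2)^{2m-1/2}\,ds$, and put
$$H_{j,m}(x,u)=\int(x+ius)^j\,d\pi_m(s).$$
This is a real homogeneous polynomial of degree $j$, even in $u$, and $|H_{j,m}(x,u)|\le|x+iu|^j$.

**Lemma 2.4.** *Let $Z=x+iu$ and $W=y+iv$, with $u,v>0$ and $|ZW|<1/4$. Then*
$$\frac{|1+Z\overline W|-|1+ZW|}{2\sqrt{uv}}=\sum_{j,m\ge0}c_{j,m}(uv)^{2m+1/2}H_{j,m}(x,u)H_{j,m}(y,v),$$
*where, with $\epsilon_0=1$ and $\epsilon_m=2$ for $m\ge1$,*
$$c_{j,m}=\frac{(-1)^j\epsilon_m}{(1-4m^2)16^m}\binom{4m}{2m}\binom{j+4m}j .$$
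*In particular $|c_{j,m}|=e^{O(j+m)}$, from above and below.*

*Proof.* Let $\vartheta,\vartheta'$ be the arguments of $Z,W$, and put $\cos\omega=\cos\vartheta\cos\vartheta'+\sin\vartheta\sin\vartheta'\cos\varphi$. The fundamental theorem of calculus gives
$$|1+Z\overline W|-|1+ZW|=uv\int_0^\pi\frac{\sin\varphi\,d\varphi}{(1+2|ZW|\cos\omega+|ZW|^2)^{1/2}}.$$
Expand the reciprocal square root as $\sum_n(-|ZW|)^nP_n(\cos\omega)$, and apply the addition theorem [DLMF, 14.18.1],
$$P_n(\cos\omega)=\sum_{\mu=0}^n\epsilon_\mu\frac{(n-\mu)!}{(n+\mu)!}P_n^\mu(\cos\vartheta)P_n^\mu(\cos\vartheta')\cos\mu\varphi .$$
The integral $\int_0^\pi\cos\mu\varphi\sin\varphi\,d\varphi$ vanishes for odd $\mu$ and equals $2/(1-\mu^2)$ for even $\mu$. For $\mu=2m$ and $n=j+2m$, Laplace's integral for the Gegenbauer polynomials [DLMF, 18.10.4] gives
$$|Z|^nP_n^\mu(\cos\vartheta)=\frac{(n+\mu)!}{2^\mu\mu!\,(n-\mu)!}\,u^\mu H_{j,m}(x,u).$$
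Collecting constants gives the formula. The series converges absolutely since $|c_{j,m}|\le2^{j+4m+1}$. ∎

## 3. On a Mean Value Theorem for Marked Points

### 3.1 Statement

Let $\mathcal S=[0,1]\times[1,2]$, and let $\delta$ be a negative power of $2$. A *marking* is a choice of one point in each closed dyadic subsquare of $\mathcal S$ of side $\delta$. We write $\mathbf x^*$ for the marked point of the square containing $\mathbf x$. All squares below are dyadic and have side at least $\delta$.

Let $\Phi:\mathbb R^2\to\mathbb R^K$ be a polynomial map of degree at most $D$ such that $\xi\cdot\Phi$ is nonconstant for every $\xi\ne0$. Let $\omega_1,\dots,\omega_K>0$. Define quadratic forms on $\mathbb R^K$, and a volume, by
$$\Theta(\xi)=\sum_\alpha\omega_\alpha^2\xi_\alpha^2,\qquad\Sigma_B(\xi)=s(B)^2\,\mathbb E_{\mathbf x\in B}|\nabla(\xi\cdot\Phi)(\mathbf x)|^2,\qquad V(B)=\det(\Theta+\Sigma_B)^{1/2}.$$

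The function $\psi(\lambda)=\prod_\alpha(1-|\lambda_\alpha|/\omega_\alpha)_+$ is the Fourier transform of a probability measure $\mu$. Put $f_B(\xi)=\mathbb E_{\mathbf x\in B}\,e(\xi\cdot\Phi(\mathbf x^*))$. Our mean value is
$$J_\ell(B)=\int|f_B|^{2\ell}\,d\mu=\mathbb E\,\psi\Big(\sum_{i\le\ell}\big(\Phi(\mathbf x_i^*)-\Phi(\mathbf y_i^*)\big)\Big),\tag{3.1}$$
where the $\mathbf x_i$ and $\mathbf y_i$ are independent and uniform in $B$. Note that $0<J_\ell(B)\le1$.

**Proposition 3.1.** *There is an absolute constant $D_0$ such that if $D\ge D_0$, $K\le D^2$ and $\delta\le e^{-D^3}$, then for every marking,*
$$J_{16DK}(\mathcal S)\le e^{O(D^5)}\max_{s(B)\le\sqrt\delta}\frac{V(B)}{V(\mathcal S)}.$$

### 3.2 Proof of Proposition 3.1

Apply (2.4) to the partial derivatives of $\xi\cdot\Phi$. The square of such a derivative is at most twice its mean on at least half of any given square. It follows that
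$$s(B)\sup_B|\nabla(\xi\cdot\Phi)|\le e^{O(D)}\Sigma_B(\xi)^{1/2},\tag{3.2}$$
$$\Sigma_B\le e^{O(D)}\big(s(B)/s(B')\big)^{4D}\,\Sigma_{B'}\qquad(B'\subseteq B).\tag{3.3}$$

Choose powers of $2$ satisfying $D^3\le\Lambda<2D^3$ and $\delta^{1/(4D)}\le\varrho\le\delta^{1/(8D)}$. We will prove the following recursion.

**Claim 3.2.** *Suppose $s(B)>\sqrt\delta$ and $12DK\le\ell\le16DK$. There are squares $b,B'\subset B$, of sides $s(B)/\Lambda$ and $\varrho s(B)$, such that*
$$J_\ell(B)V(B)\le\max\Big(J_\ell(b)V(b),\ e^{O(D^4)}J_{\ell-K}(B')V(B')\Big).$$

To deduce the proposition, iterate the claim from $B=\mathcal S$ and $\ell=16DK$ until the side is at most $\sqrt\delta$. The second alternative occurs at most $4D$ times, so $\ell$ stays in the permitted range. At the last square, use $J_\ell\le1$.

*Proof of the claim.* A linear change of coordinates on $\mathbb R^K$ does not affect the ratios $V(B')/V(B)$. We may therefore assume that $\Sigma_B(\xi)=|\xi|^2$. Put $\mathbf t_\iota=s(B)\,\partial_\iota\Phi$ for $\iota=1,2$. By (3.2), $|\mathbf t_\iota|\le e^{O(D)}$ on $B$.

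Call $(\mathbf x_1,\dots,\mathbf x_K)$ *transverse* if, for some $\iota_1,\dots,\iota_K\in\{1,2\}$,
$$\big|\det\big(\mathbf t_{\iota_1}(\mathbf x_1),\dots,\mathbf t_{\iota_K}(\mathbf x_K)\big)\big|\ge\Lambda^{-DK}.$$
Call $(\mathbf x_1,\dots,\mathbf x_\ell)$ *broad* if some $K$ of its entries are transverse, and *narrow* otherwise. We split the expectation (3.1) accordingly.

**The narrow part.** Given a narrow tuple, choose vectors $\mathbf t_\iota(\mathbf x_i)$ greedily, with distinct indices $i$, each at distance at least $\Lambda^{-D}$ from the span of its predecessors. The process stops before $K$ vectors are chosen. Hence there is a unit vector $\xi$ such that $|\xi\cdot\mathbf t_\iota(\mathbf x_i)|<\Lambda^{-D}$ for both $\iota$ and for at least $\ell-K$ indices $i$. If we replace $\Lambda^{-D}$ by $2\Lambda^{-D}$, we may take $\xi$ from a fixed net of $(e^{O(D)}\Lambda^D)^K\le\Lambda^{2DK}$ unit vectors.

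Cut $B$ into $\Lambda^2$ equal squares $b$. For each unit $\xi$, one of the two polynomials $\mathcal P=\xi\cdot\mathbf t_\iota$ has $\sup_B|\mathcal P|\ge2^{-1/2}$. By (2.4), the set $\{|\mathcal P|\le2\Lambda^{-D}\}$ has relative measure $O(1/\Lambda)$ in $B$. A square $b$ meeting this set either lies inside it or meets the curve $\mathcal P^2=4\Lambda^{-2D}$. The proportion of such squares is therefore $O(D/\Lambda)$, which is at most $\Lambda^{-1/2}$.

So the proportion of tuples $(b_1,\dots,b_\ell)$ that contain a narrow tuple is at most
$$\ell^K\Lambda^{2DK}\Lambda^{-(\ell-K)/2}\le\Lambda^{-2DK}.$$
Since $\psi\ge0$, we may include these tuples of squares in full. The conditional expectation on one of them is $\int f_{b_1}\cdots f_{b_\ell}\overline{f_B}^{\,\ell}\,d\mu$. By Hölder's inequality, the narrow part is at most
$$\Lambda^{-2DK}J_\ell(b)^{1/2}J_\ell(B)^{1/2}\tag{3.4}$$
for some $b$. Also $V(B)\le\Lambda^{3DK}V(b)$ by (3.3).

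**The broad part.** Put
$$f_{\rm tr}(\xi)=\mathbb E\Big[\mathbf 1_{(\mathbf x_1,\dots,\mathbf x_K)\text{ transverse}}\;e\Big(\xi\cdot\sum_{i\le K}\Phi(\mathbf x_i^*)\Big)\Big].$$
The broad part is at most $\ell^K\int|f_{\rm tr}||f_B|^{2\ell-K}\,d\mu$. Apply the Cauchy–Schwarz inequality, and then Jensen's inequality to $f_B$, which is the average of the $f_{B'}$ with $s(B')=\varrho s(B)$. For some such $B'$, the broad part is at most
$$\ell^KI^{1/2}J_\ell(B)^{1/2},\qquad I=\int|f_{\rm tr}|^2|f_{B'}|^{2\ell-2K}\,d\mu.\tag{3.5}$$

Now $I$ is the expectation of $\psi(\lambda+\lambda')$, where $\lambda=\sum_{i\le K}(\Phi(\mathbf x_i^*)-\Phi(\mathbf y_i^*))$ is restricted to two transverse tuples in $B$, and $\lambda'$ is a sum of $\ell-K$ unrestricted differences from $B'$. For fixed $\lambda$,
$$\mathbb E_{\lambda'}\,\psi(\lambda+\lambda')=\int e(\xi\cdot\lambda)|f_{B'}|^{2\ell-2K}\,d\mu\le J_{\ell-K}(B').$$
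By the support of $\psi$ and (3.2) for $B'$, this quantity vanishes unless
$$|\xi\cdot\lambda|\le e^{O(D)}(\Theta+\Sigma_{B'})(\xi)^{1/2}\quad\text{for all }\xi.\tag{3.6}$$
Replacing each $\mathbf x_i^*$ by $\mathbf x_i$ preserves a condition of this form. Indeed, by (3.2) and (3.3), it changes $\xi\cdot\lambda$ by at most
$$e^{O(D)}\sqrt\delta\,\varrho^{-2D}\,\Sigma_{B'}(\xi)^{1/2}\le e^{O(D)}\Sigma_{B'}(\xi)^{1/2}.$$

Fix the $\mathbf y_i$, and let $\nu_\alpha^2$ be the eigenvalues of $\Theta+\Sigma_{B'}$. The vector $\Psi=\sum_{i\le K}\Phi(\mathbf x_i)$ always lies in a fixed ball of radius $e^{O(D)}$. So (3.6) confines it to a box of volume at most
$$e^{O(DK)}\prod_\alpha\min(1,\nu_\alpha)\le e^{O(DK)}\frac{\det(\Theta+\Sigma_{B'})^{1/2}}{\det(\Theta+\Sigma_{B'}+\Sigma_B)^{1/2}}\le e^{O(DK)}\frac{V(B')}{V(B)}.$$

For each choice of $\iota_1,\dots,\iota_K$, freeze the other coordinate of each $\mathbf x_i$, and rescale the free coordinates to $[0,1]$. Then $\Psi$ is a polynomial map $[0,1]^K\to\mathbb R^K$ whose Jacobian is the determinant in the definition of transversality. By Bézout's theorem, each value has at most $D^K$ nonsingular preimages. The change of variables formula now shows that transverse tuples with $\Psi$ in the box have probability at most $(2D)^K\Lambda^{DK}$ times its volume. Hence
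$$I\le e^{O(D^4)}J_{\ell-K}(B')V(B')/V(B).$$

Adding (3.4) and (3.5) gives $J_\ell(B)\le2\Lambda^{-4DK}J_\ell(b)+2\ell^{2K}I$. Multiplying by $V(B)$ proves the claim. ∎

## 4. On Oscillating Shifted Convolution Sums

Keep the notation of Theorem 1.2, and put
$$\beta=\frac{\min(\tau,L)}{1000},\qquad k=\Big\lceil\frac{2\tau}\beta\Big\rceil,\qquad Y=\exp\Big(\frac{c_1\beta}{k^3}\Big).$$
Here $c_1>0$ is a small absolute constant, chosen at the end. The exponents in the expressions $Y^{O(1)}$ below do not depend on it. We have
$$k\asymp\max(1,\tau/L),\qquad\beta/k^3\asymp\min(\tau,L^4/\tau^3).$$
So it suffices to show that the sum $S$ in Theorem 1.2 is $O(h^2N/Y)$. By (2.5), we may assume that $Y$ and $\beta/k^3$ are larger than any fixed constant, and that $h\le Y$.

Let $\delta$ be a power of $2$ with $e^{-21\beta}<\delta\le e^{-20\beta}$.

### 4.1 A Bilinear Estimate

For $(x,w)\in\mathcal S$ and $\eta>0$, put
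$$\phi^\eta_{j,m}(x,w)=w^{4m+1}H_{j,m}(x,\eta w^2).$$
Let $\alpha=(j,m)$ run over $0\le j,m<k$.

**Proposition 4.1.** *Let $0<\eta,\eta'\le\sqrt\delta$, and let $\Gamma_{j,m}$ be real numbers with $|\Gamma_{j,m}|=Y^{O(k)}e^{\tau-\beta j-2Lm}$. Give each of two copies of $\mathcal S$ a marking, and let $a,a'$ be measurable functions bounded by $1$. Then*
$$\mathcal B:=\int_{\mathcal S}\int_{\mathcal S}a(\mathbf x)a'(\mathbf y)\,e\Big(\sum_\alpha\Gamma_\alpha\phi_\alpha^\eta(\mathbf x^*)\phi_\alpha^{\eta'}(\mathbf y^*)\Big)\,d\mathbf x\,d\mathbf y\ll Y^{O(1)}e^{-c\beta/k^3}.$$

*Proof.* Put $\Phi=(\phi^\eta_\alpha)_\alpha$ and $\Phi'=(\phi^{\eta'}_\alpha)_\alpha$. These maps have degree at most $6k$. Take $K=k^2$, $D=6k+D_0$ and $\ell=16DK$, so that $\ell\asymp k^3$ and $\delta\le e^{-D^3}$.

Apply Hölder's inequality with exponent $\ell$, first in $\mathbf y$ and then in the resulting variables $\mathbf x_1,\dots,\mathbf x_\ell$. This gives
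$$|\mathcal B|^{\ell^2}\le\Big|\mathbb E\,a_1(\mathbf x_1,\dots,\mathbf x_\ell)\,a_2(\mathbf y_1,\dots,\mathbf y_\ell)\,e\Big(\sum_\alpha\Gamma_\alpha\lambda_\alpha\lambda'_\alpha\Big)\Big|,$$
where $|a_1|,|a_2|\le1$, $\lambda=\sum_{i\le\ell}\Phi(\mathbf x_i^*)$ and $\lambda'=\sum_{i\le\ell}\Phi'(\mathbf y_i^*)$. All coordinates of $\lambda$ and $\lambda'$ are bounded by some $A=Y^{O(k)}$.

Put
$$g_{j,m}=(\tau-\beta j-2Lm)_+,\qquad\omega_\alpha=Y^{Ck}e^{-g_\alpha},$$
where $C$ is so large that $\min(2A,\,1/(2A|\Gamma_\alpha|))\le\omega_\alpha/2$. Apply (2.3) to $\lambda$ and $(\Gamma_\alpha\lambda'_\alpha)_\alpha$. On each of the two events in (2.3), $\psi$ of the relevant difference is at least $2^{-K}$. Therefore
$$|\mathcal B|^{2\ell^2}\le Y^{O(k^3)}\exp\Big(\sum_\alpha g_\alpha\Big)J_\ell(\mathcal S)J'_\ell(\mathcal S),\tag{4.1}$$
where $J_\ell$ and $J'_\ell$ are the mean values for $\Phi$ and $\Phi'$. We estimate the volumes for $\Phi$. The same bounds hold for $\Phi'$.

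The coefficient of $x^jw^{4m+1}$ in $\xi\cdot\Phi$ is $\xi_{j,m}+O(\eta^2e^{O(k)}|\xi|)$, and $\eta^2\le e^{-D^3}$. By the coefficient bound of §2.2 and (3.2), it follows that $\Sigma_{\mathcal S}(\xi)\ge e^{-O(k)}|\xi|^2$. Thus Proposition 3.1 applies, and $V(\mathcal S)\ge e^{-O(k^3)}$.

Next let $s(B)\le\sqrt\delta$, and let $x_1$ be the first coordinate of a point of $B$. The binomial theorem gives
$$\phi^\eta_{j,m}(x-x_1,w)=\sum_{i\le j}\binom ji(-x_1)^{j-i}\phi^\eta_{i,m}(x,w)=:\xi^{(j,m)}\cdot\Phi(x,w).$$
The vectors $\xi^{(j,m)}$ form a basis of determinant $1$. Since $g_{i,m}\ge g_{j,m}$ for $i\le j$, we have $\Theta(\xi^{(j,m)})\le Y^{O(k)}e^{-2g_{j,m}}$. On $B$, the displayed function is at most $2^{4m+1}(5\sqrt\delta)^j$ in absolute value. So Markov's inequality gives $\Sigma_B(\xi^{(j,m)})\le e^{O(k)}e^{-20\beta j}$. By Hadamard's inequality,
$$V(B)\le Y^{O(k^3)}\exp\Big(-\sum_{j,m}\min(g_{j,m},10\beta j)\Big).$$

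Inserting Proposition 3.1 into (4.1), we find that
$$|\mathcal B|^{2\ell^2}\le Y^{O(k^3)}e^{O(k^5)}\exp\Big(\sum_{j,m}\big(2(g_{j,m}-10\beta j)_+-g_{j,m}\big)\Big).\tag{4.2}$$
Put $\tau_m=\tau-2Lm$. Only those $m$ with $\tau_m>0$ contribute. For these, comparison with integrals bounds the sum over $j$ by
$$2\Big(\tau_m+\frac{\tau_m^2}{22\beta}\Big)-\frac{\tau_m^2}{2\beta}\le2\tau_m-\frac{2\tau_m^2}{5\beta}.$$
This is always at most $3\beta$, and it is positive for at most one $m$. When $\tau_m\ge\tau/2$, it is at most $-\tau^2/(20\beta)$, and this happens for at least $\max(1,\tau/(4L))\gg k$ values of $m$.

So the sum in (4.2) is at most $-c\beta k^3$. Since $\ell^2\asymp k^6$, taking roots completes the proof. ∎

### 4.2 Proof of Theorem 1.2

We proceed in four steps: we factor the matrices, discard the unbalanced factorizations, separate variables, and apply Proposition 4.1.

Write $\mathcal G(n)=G(n/N)e(t(\sqrt{n+h}-\sqrt n))$, so that
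$$S=\sum_{\gamma\in\mathcal M_h}\mathcal G(n(\gamma)).$$
Only matrices with $4N\le\|\gamma\|^2\le18N$ contribute. Put $R=\lfloor N^{1/4}\rfloor$.

**Step 1: Factorization.** By the divisor bound, $O_\epsilon(hN^{1/2+\epsilon})$ of these matrices have an entry of absolute value at most $h$. They contribute $O(hN/Y)$.

Multiplication on the left and right by signed permutation matrices of equal determinant preserves $\mathcal M_h$ and $\|\gamma\|$, and gives $16$ transformations. Suppose all entries of $\gamma$ exceed $h$ in absolute value. Then $ad$ and $bc$ have the same sign, so exactly two of the transformations make all entries positive. For a positive matrix of determinant $h$ with entries exceeding $h$, the numbers $c-a$ and $d-b$ are nonzero and have the same sign. So exactly one transformation produces a matrix with
$$0\le a\le c,\qquad0\le b\le d.\tag{4.3}$$
Up to $O(hN/Y)$, we may restrict the sum to (4.3) and multiply by $16$.

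For such $\gamma$, the interval $[b/d,a/c]\subseteq[0,1]$ has no fraction $p/q$ with $q\le R$ in its interior. Otherwise $h/(cd)\ge1/(cq)+1/(dq)$, and so $hR\ge c+d\ge\sqrt N$, which is false. Hence the interval lies between a unique pair of consecutive Farey fractions $p/q<p'/q'$ of order $R$. Equivalently, there is a unique factorization
$$\gamma=\gamma_1\gamma_2,\qquad\gamma_1=\begin{pmatrix}p'&p\\q'&q\end{pmatrix},$$
in which $\gamma_1$ comes from such a pair and $\gamma_2$ is a nonnegative integer matrix of determinant $h$. Conversely, every such product satisfies (4.3). Recall that $(q,q')$ determines $\gamma_1$, that $q,q'\le R$, and that $q+q'>R$.

**Step 2: Unbalanced factorizations.** Let $\mathbf r_1,\mathbf r_2$ be the rows of $\gamma_2$. The bottom row of $\gamma$ is $q'\mathbf r_1+q\mathbf r_2$, so $q'|\mathbf r_1|\le5\sqrt N$ and $q|\mathbf r_2|\le5\sqrt N$. By Lemma 2.2, each $\gamma_1$ occurs in $O(hN/(qq'))$ products. Summing over $\min(q,q')\le R/Y$ gives $O(hN/Y)$.

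For the other $\gamma_1$, both rows of $\gamma_2$ have length at most $6RY$. By Lemma 2.2 again, the products with $|\mathbf r_1|\le R/Y^2$ number $O(hN/Y)$.

We are left with the sum of $\mathcal G(n(\gamma_1\gamma_2))$ over $\gamma_1\gamma_2\in\mathcal M_h$, where the factors range independently over
$$q,q'>R/Y,\qquad R/Y^2<|\mathbf r_1|\le6RY,\qquad|\mathbf r_2|\le6RY.\tag{4.4}$$
There are at most $Y^{O(1)}N$ such pairs. We remove the condition $\gamma_1\gamma_2\in\mathcal M_h$ by fixing both factors modulo $2$.

**Step 3: Separation of variables.** Put $z=z(\gamma_1)$ and $z'=z(\gamma_2^T)$. By (4.4),
$$0\le\operatorname{Re}z\le2Y,\qquad\operatorname{Re}z'\ge0,\qquad|z'|\le Y^4,$$
and both imaginary parts equal $Y^{O(1)}R^{-2}$. Expanding $\|\gamma_1\gamma_2\|^2=\operatorname{tr}(\gamma_1^T\gamma_1\gamma_2\gamma_2^T)$ shows that $n=n(\gamma_1\gamma_2)$ satisfies
$$4n=\frac{h|1+zz'|^2}{\operatorname{Im}z\operatorname{Im}z'},\qquad4(n+h)=\frac{h|1+z\overline{z'}|^2}{\operatorname{Im}z\operatorname{Im}z'}.$$

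Let $\rho=e^{-\beta}Y^{-4}$, and restrict $\operatorname{Re}z$ to one of $O(Y/\rho)$ intervals $[x_0,x_0+\rho)$ with $0\le x_0\le2Y$. Put
$$Z=z-x_0,\qquad W=\frac{z'}{1+x_0z'},\qquad u=\operatorname{Im}Z,\qquad v=\operatorname{Im}W .$$
Since $1\le|1+x_0z'|\le Y^6$, we have $\operatorname{Re}W\ge0$, $|W|\le Y^4$ and $v=Y^{O(1)}R^{-2}$. Also $|ZW|\le2e^{-\beta}$. The identity $1+zz'=(1+x_0z')(1+ZW)$, and its analogue for $\overline{z'}$, give
$$4n=\frac{h|1+ZW|^2}{uv},\qquad4(n+h)=\frac{h|1+Z\overline W|^2}{uv}.\tag{4.5}$$

We may thus replace $G(n/N)$ by $G(h/(4Nuv))$, with an error $O(e^{-\beta})$ for each pair. Mellin inversion writes $G(y)=\int\widetilde G(s)y^{is}\,ds$ with $\int|\widetilde G|\ll1$. For each $s$, the weight is now a unimodular function of $\gamma_1$ times a unimodular function of $\gamma_2$.

Restrict further to $u_0\le u<4u_0$ and $v_0\le v<4v_0$, which costs a factor $O(\log^2Y)$. Define $\eta=u_0/\rho$ and $\eta'=v_0/Y^4$, and define points $(x,w),(x',w')\in\mathcal S$ by
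$$Z=\rho(x+i\eta w^2),\qquad W=Y^4(x'+i\eta'w'^2).$$
Since $\beta\le L/1000$, we have $\eta,\eta'\le\sqrt\delta$. By (4.5) and Lemma 2.4,
$$t(\sqrt{n+h}-\sqrt n)=\sum_{j,m\ge0}\Gamma_{j,m}\,\phi^\eta_{j,m}(x,w)\,\phi^{\eta'}_{j,m}(x',w'),$$
where
$$\Gamma_{j,m}=t\sqrt h\,c_{j,m}(u_0v_0)^{2m+1/2}e^{-\beta j}.$$
As $u_0v_0=Y^{O(1)}N^{-1}$, we have $|\Gamma_{j,m}|=Y^{O(j+m+1)}e^{\tau-\beta j-2Lm}$.

For small $c_1$, the term of index $(j,m)$ is at most $Y^{O(1)}e^{\tau-3\beta(j+m)/4}$. Since $k\beta\ge2\tau$, dropping the terms with $\max(j,m)\ge k$ changes the phase by at most $Y^{O(1)}e^{-\beta}$. The errors made in this step total at most $Y^{O(1)}Ne^{-\beta}$.

**Step 4: Marking.** We count the matrices whose points lie in one square of side $\delta$.

For $\gamma_1$, the square fixes $\operatorname{Re}z$ to within $\rho\delta$, and $\operatorname{Im}z$ to within a factor $1+O(\delta)$. Since $\rho\delta^2\ge Y^{-4}e^{-43\beta}\ge N^{-1/10}$, Lemma 2.3 bounds the number of $\gamma_1$ by an integer $n_1\ll\rho\delta^2R^2$.

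For $\gamma_2$, we use the identities
$$z_1'-z_2'=(W_1-W_2)(1+x_0z_1')(1+x_0z_2'),\qquad\operatorname{Im}z'=v|1+x_0z'|^2 .$$
They show that the square fixes $\operatorname{Re}z'$ to within $Y^{O(1)}\delta$, and $\operatorname{Im}z'$ to within a factor $1+Y^{O(1)}\delta$. Lemma 2.3 bounds the number of $\gamma_2$ by an integer $n_2\le Y^{O(1)}\delta^2R^2$.

Split the $\gamma_1$ into $n_1$ classes and the $\gamma_2$ into $n_2$ classes, so that each class has at most one matrix in each square. A class defines a marking, if we mark the empty squares arbitrarily and give them weight zero. The sum over a pair of classes is then $\delta^{-4}\mathcal B$, with $\mathcal B$ as in Proposition 4.1. The sum over all pairs of classes is therefore
$$\ll n_1n_2\delta^{-4}Y^{O(1)}e^{-c\beta/k^3}\le Y^{O(1)}\rho Ne^{-c\beta/k^3}.$$

Summing over $x_0$, $u_0$, $v_0$ and the classes modulo $2$, we obtain
$$S\ll hN/Y+Y^{O(1)}N\big(e^{-\beta}+e^{-c\beta/k^3}\big).$$
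This is $O(hN/Y)$ once $c_1$ is small enough, which proves Theorem 1.2. ∎

## 5. Proof of Main Theorems

A change of variables gives
$$Q(X)=2\int_0^{\sqrt X}t^2\Big(\Pi(t)^2-\frac32c_0\Big)\,dt.\tag{5.1}$$

### 5.1 The Upper Bound

Let $T$ be large and put $\mathcal L=\log T$. Let $\chi$ be a smooth majorant or minorant of the indicator function of $[T,2T]$, differing from it only within distance $1$ of the endpoints, and with derivatives bounded independently of $T$. Put $\varphi(t)=t^2\chi(t)$. Then $\|\varphi\|_\infty$ and $\|\varphi'\|_\infty$ are $O(T^2)$, and $\|\varphi^{(j)}\|_1\ll_jT^2$ for $j\ge1$.

Since $\Pi^2\ge0$, Theorem 1.1 will follow from (5.1) by dyadic summation once we show that
$$\int\Pi^2\varphi=\frac32c_0\int\varphi+O\big(T^2\mathcal L^{3/4}(\log\mathcal L)^{5/4}\big).\tag{5.2}$$

**Smoothing.** Let $\theta=1/(T\mathcal L)$. Fix a smooth even probability density $\kappa$ supported in $[-1,1]$, and put $\Pi_\theta(t)=\int\Pi(t+\theta s)\kappa(s)\,ds$.

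For $|s|\le2\theta$ and $T/2\le t\le3T$, at most one integer lies between $t^2$ and $(t+s)^2$. Each integer does so for a set of $t$ of measure at most $2\theta$. Hence
$$\int_{T/2}^{3T}|\Pi(t+s)-\Pi(t)|^2\,dt\ll\frac\theta T\sum_{n\le10T^2}r(n)^2+\theta^2T^2\ll1 .$$
Write $\Pi_\theta^2$ as a double integral, and use $2AB=A^2+B^2-(A-B)^2$ in the integrand. This gives
$$\int\Pi_\theta^2\varphi=\int\Pi^2\varphi+O\big(\theta T\|\varphi'\|_\infty+\|\varphi\|_\infty\big)=\int\Pi^2\varphi+O(T^2).$$

Put $a_n=r(n)n^{-3/4}\hat\kappa(\theta\sqrt n)$ and $\mathcal Z(t)=\sum_{n\ge1}a_ne(t\sqrt n)$. By (2.1),
$$\Pi_\theta=\pi^{-1}\operatorname{Re}\big(e(-3/8)\mathcal Z\big)+O(1/T).$$
The error term changes $\int\Pi_\theta^2\varphi$ by $O(T^2)$. Four integrations by parts give
$$\int\mathcal Z^2\varphi\ll T^2\sum_{m,n}|a_ma_n|(\sqrt m+\sqrt n)^{-4}\ll T^2 .$$
Therefore
$$\int\Pi^2\varphi=\frac1{2\pi^2}\sum_{m,n}a_ma_n\int\varphi(t)\,e\big(t(\sqrt m-\sqrt n)\big)\,dt+O(T^2).\tag{5.3}$$

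**The diagonal.** We have $1-\hat\kappa(y)^2\ll\min(1,y^2)$, and
$$\sum_nr(n)^2n^{-3/2}\min(1,\theta^2n)\ll\theta\mathcal L=1/T .$$
So the terms $m=n$ in (5.3) give $\frac32c_0\int\varphi+O(T^2)$.

**The off-diagonal.** For $m\ne n$, integrate by parts once and use
$$\frac1{\sqrt m-\sqrt n}=\frac{2(mn)^{1/4}}{m-n}+\frac{(m^{1/4}-n^{1/4})^2}{m-n}=\frac{2(mn)^{1/4}}{m-n}+O\Big(\frac{|\sqrt m-\sqrt n|}{\sqrt{mn}}\Big).$$
Since $y\int\varphi'(t)e(ty)\,dt\ll T^2$, the last term contributes $O(T^2\sum r(m)r(n)(mn)^{-5/4})=O(T^2)$. Put
$$y_n=r(n)n^{-1/2}\hat\kappa(\theta\sqrt n)\,e(t\sqrt n).$$
As $\|\varphi'\|_1\ll T^2$, it remains to prove that, uniformly for $T-1\le t\le2T+1$,
$$\sum_{m\ne n}\frac{y_m\overline{y_n}}{m-n}\ll\mathcal L^{3/4}(\log\mathcal L)^{5/4}.\tag{5.4}$$

We have $\sum|y_n|^2\ll\mathcal L^2$, and we apply Lemma 2.1 with $H=\lfloor\mathcal L^2\rfloor$. Fix $h\le H$. Split $\sum_ny_{n+h}\overline{y_n}$ by a smooth partition of unity into blocks supported on $[N,4N]$, with $N$ a power of $2$.

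The blocks with $N<h$ total $O(\sum_{n\le5h}r(n)^2/n)=O((\log\mathcal L)^2)$. Every other block is a sum of the form in Theorem 1.2, multiplied by a factor $O(N^{-1}(1+\theta^2N)^{-1})$. Let $A$ be a large constant, and put $L_1=A\mathcal L^{3/4}(\log\mathcal L)^{1/4}$. There are three ranges.

1. If $\log N<L_1$, then (2.5) bounds each block by $O(\sigma_{-1}(h))$. These blocks total $O(\sigma_{-1}(h)L_1)$.
2. If $\log N\ge L_1$ and $N\le T^2\mathcal L^{-2A}$, then $A\log\mathcal L-1\le\tau\le\mathcal L$ and $L^4/\tau^3\ge A\log\mathcal L$. Theorem 1.2 bounds each block by $O(\mathcal L^{4-cA})$. For large $A$, these blocks total $O(1)$.
3. If $N>T^2\mathcal L^{-2A}$, then (2.5) bounds each block by $O(\sigma_{-1}(h)(1+\theta^2N)^{-1})$. These blocks total $O(\sigma_{-1}(h)\log\mathcal L)$.

Thus $\sum_ny_{n+h}\overline{y_n}\ll\sigma_{-1}(h)L_1$. Since $\sum_{h\le H}\sigma_{-1}(h)/h\ll\log\mathcal L$, Lemma 2.1 gives (5.4). This proves (5.2) and Theorem 1.1. ∎

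### 5.2 The Lower Bounds

Let $J$ be a large integer and put $M=8^J$. Consider the test function
$$\kappa(s)=\sum_{j=0}^J2^{j/2}(1-2^j|s|)_+,\qquad\hat\kappa(y)=\sum_{j=0}^J2^{-j/2}\Big(\frac{\sin(\pi2^{-j}y)}{\pi2^{-j}y}\Big)^2 .$$
Since $\kappa(s)\ll\min(2^{J/2},|s|^{-1/2})$, we have $\|\kappa\|_1\ll1$ and $\|\kappa\|_2^2\ll J$. Also $0\le\hat\kappa(y)\ll2^{3J/2}y^{-2}$ for all $y$, and $\hat\kappa(y)\gg y^{-1/2}$ for $1\le y\le2^{J-1}$.

By Dirichlet's approximation theorem, there is a $T\in[M,32^MM]$ such that $T\sqrt n$ is within $1/32$ of an integer for every $n\le M$. Note that $\log\log T\ll J$.

Take $t=T$ in (2.1) and (2.2). In each formula, the cosines with $n\le M$ have one sign and are bounded away from zero. The terms with $n>M$ total $O(2^{3J/2}M^{-3/4}\log M)=O(1)$. Hence
$$\Big|\int\Pi(T+s)\kappa(s)\,ds\Big|\gg\sum_{n\le4^{J-2}}\frac{r(n)}n\gg J,$$
$$\Big|\int\Pi_\Delta(T+s)\kappa(s)\,ds\Big|\gg\sum_{n\le4^{J-2}}\frac{d(n)}n\gg J^2 .$$
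By the Cauchy–Schwarz inequality,
$$\int_{T-1}^{T+1}\Pi^2\gg J,\qquad\int_{T-1}^{T+1}\Pi_\Delta^2\gg J^3 .$$

By (5.1) and its analogue for $F$, the functions $Q$ and $F$ increase by $\gg T^2J$ and $\gg T^2J^3$ respectively between $X=(T-1)^2$ and $X=(T+1)^2$. Over the same interval, $AX\log^2X+BX\log X$ changes by $O_{A,B}(T\log^2T)$. So each asserted lower bound holds at one of the two endpoints. Letting $J\to\infty$ proves Theorem 1.3. ∎

## 6. Conclusion and Directions for Further Investigation

We have shown that the maximal order of $|Q(X)|/X$ lies between $\log\log X$ and $(\log X)^{3/4+o(1)}$. We have not determined this order. Theorem 1.3 also leaves open the weaker conjecture $F(X)\sim-(4\pi^2)^{-1}X\log^2X$.

The exponent $3/4$ reflects the two indices in Lemma 2.4. There are about $k^2$ significant terms, while the method of Vinogradov and Korobov has about $k$ and yields the exponent $2/3$. It would be interesting to reach $2/3$ in Theorem 1.1. Going further would seem to require a new estimate even for the unweighted sum $\sum e(t(\sqrt{n+1}-\sqrt n))$.
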